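\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\DA}{\mathsf{DA}}
\newcommand{\sgs}{\sigma}
\newcommand{\cgs}{\tilde{\sigma}}
\newcommand{\neck}{\mathsf{N}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\Lk}{\mathsf{Lk}}
\newcommand{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Conjugacy growth series of graph products:\\ a closed formula and differential independence}
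\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed formula for the conjugacy growth series of any graph product, in terms of the defining graph and the growth and conjugacy growth series of the vertex groups. We also prove that the necklace series of the irreducible non-cyclotomic polynomials are differentially independent. As a result, for a graph product of virtually abelian groups that is not itself virtually abelian, the conjugacy growth series satisfies no algebraic differential equation; and the conjugacy growth series of a right-angled Artin group determines its standard growth series. Throughout, a graph product is generated by a union of generating sets of its vertex groups.
\end{abstract}

\section{Introduction}

In this paper we replace the recursive formula of Ciobanu, Hermiller and Mercier \cite[Theorem~A]{CHM1} for the conjugacy growth series of a graph product by a closed formula. When the vertex groups have rational growth, we then find all algebraic and differential relations among the necklace series occurring in it. This shows when the conjugacy growth series satisfies a differential equation, and when two graphs give the same series, for a class that includes all right-angled Artin and Coxeter groups.

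Let $\Gamma=(V,E)$ be a finite simple graph with a nontrivial group $G_v$ at each vertex. The \emph{graph product} $G_V$, introduced by Green \cite{G90}, is obtained from the free product of the $G_v$ by making the groups at adjacent vertices commute. Infinite cyclic vertex groups give the right-angled Artin groups (RAAGs), and vertex groups of order $2$ give the right-angled Coxeter groups (RACGs). Chiswell \cite{C94} found a closed formula for the standard growth series of $G_V$.

For conjugacy growth, the recursion in \cite{CHM1} was followed by the paper \cite{CHM2}. That paper reduces the problem to counting classes with indecomposable support, and for RAAGs it expresses these counts through regular languages whose growth is computed with automata. Transcendence of conjugacy growth series is known for nonabelian free groups \cite{R10}, non-elementary hyperbolic groups \cite{AC17}, and non-elementary groups with a contracting element in the Cayley graph \cite{GY22}. Ciobanu and Genevois \cite{CG25} applied the last result to graph products. They treat direct products when one factor has strictly largest growth rate, and expect this hypothesis to be unnecessary. Recently Ding and Yang \cite{DY26} found the order of conjugacy growth, relative to standard growth, for all acylindrically hyperbolic groups. The general transcendence results rest on estimates of order $\rho^n/n$ for the number of classes. As the series $-\log(1-\rho z)$ shows, such estimates cannot exclude even a linear differential equation.

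We fix a finite inverse-closed generating set $X_v$ of each $G_v$. For $T\subseteq V$, the subgroup $G_T$ generated by $X_T=\bigcup_{v\in T}X_v$ is the graph product over the induced subgraph $\Gamma_T$. Its \emph{growth series} $\sgs_T$ counts elements by length over $X_T$, and its \emph{conjugacy growth series} $\cgs_T$ counts conjugacy classes by the length of a shortest element. We write $\sgs_v,\cgs_v$ when $T=\{v\}$.

The \emph{factors} of $T$ are the vertex sets of the connected components of the complement of $\Gamma_T$, and $\Fac(T)$ is the set of factors. A vertex outside $T$ is \emph{attached} to a factor if it is non-adjacent to some vertex of that factor. Let $\Gamma^T$ be the graph on the vertices outside $T$ that are attached to exactly one factor, two of them being joined if they are adjacent in $\Gamma$ or attached to the same factor. For any graph $\Delta$ put $\chi(\Delta)=\sum_K(-1)^{|K|}$, summed over all cliques $K$ of $\Delta$, including the empty one. Finally, for a power series $f$ with $f(0)=1$ let
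\[
\Lo(f)(z)=-\sum_{k\ge1}\frac{\phi(k)}{k}\log f(z^k),
\]
where $\phi$ is Euler's totient function. Our first main result is the analog of Chiswell's formula, and has no hypothesis on the vertex groups.

\begin{thmx}\label{thm:A}
The conjugacy growth series of the graph product $G_V$ is
\begin{equation}\label{eq:main}
\cgs_V=\sum_{T\subseteq V}\chi(\Gamma^T)\prod_{A\in\Fac(T)}\eta_A,
\end{equation}
where for any $A\subseteq V$
\[
\eta_A=\sum_{v\in A}(\cgs_v-1)+\Lo(D_A),\qquad
D_A=\sum_{S\subseteq A}\chi(\Gamma_S)\prod_{v\in S}(\sgs_v-1).
\]
\end{thmx}

The proof does not use the recursion of \cite{CHM1}, which we recover in Remark~\ref{rmk:recursion}.

A series $g\in\Co((z))$ is \emph{differentially algebraic} if $Q(z,g,g',\dots,g^{(m)})=0$ for some nonzero polynomial $Q$. These series form a field $\DA$, closed under differentiation, which contains all algebraic series. Let $\I$ be the set of irreducible polynomials $f\in\Z[z]$ with $f(0)=1$ whose roots are not roots of unity. The operator $\Lo$ turns products into sums and sends $1-z^m$ to a rational function. So if the $\sgs_v$ are rational, then each $\Lo(D_A)$ is a rational function plus an integer combination of series $\Lo(f)$ with $f\in\I$. The second main result says that no further simplification is possible.

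\begin{thmx}\label{thm:B}
The series $\Lo(f)$, for $f\in\I$, and all of their derivatives are algebraically independent over $\DA$.
\end{thmx}

Call the graph product \emph{elementary} if each factor of $V$ is either a single vertex or a pair of vertices whose groups both have order $2$. In that case $G_V$ is a direct product of vertex groups and infinite dihedral groups, and $\cgs_V$ is a rational function times a product of some of the $\cgs_v$.

\begin{thmx}\label{thm:C}
Let $G_V$ be a non-elementary graph product.
\begin{enumerate}
\item[(1)] If every $\sgs_v$ is rational and every $\cgs_v$ is differentially algebraic, then $\cgs_V$ is not differentially algebraic.
\item[(2)] If all $\sgs_v$ and $\cgs_v$ extend meromorphically to the open unit disk, then $\cgs_V$ satisfies no nonzero linear differential equation with polynomial coefficients.
\end{enumerate}
In particular, for a graph product of virtually abelian groups, $\cgs_V$ is rational if $G_V$ is virtually abelian, and is not differentially algebraic otherwise.
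\end{thmx}

Part (2) applies to all vertex groups of subexponential growth. We do not obtain the stronger conclusion of (1) when some $\sgs_v$ is irrational. Neither part restricts the growth rates of the direct factors, so the theorem confirms a strong form of the expectation in \cite{CG25} for these graph products.

Our last result concerns the information carried by the series.

\begin{thmx}\label{thm:D}
Let $G_V$ and $G_{V'}$ be the RAAGs on graphs $\Gamma$ and $\Gamma'$, with their Artin generating sets.
\begin{enumerate}
\item[(1)] It is decidable from $\Gamma$ and $\Gamma'$ whether $\cgs_V=\cgs_{V'}$. The same holds for RACGs.
\item[(2)] If $\cgs_V=\cgs_{V'}$, then $\sgs_V=\sgs_{V'}$, and the two graphs have the same number of cliques of each size.
\item[(3)] If neither graph has a cycle of length $3$ or $4$, then $\cgs_V=\cgs_{V'}$ if and only if the graphs have the same degree sequence.
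\end{enumerate}
\end{thmx}

Section~\ref{sec:neck} contains the analytic part of the paper, including the proof of Theorem~\ref{thm:B}. As in Voronin's work on zeta functions \cite{Vo73}, we rule out differential equations by showing that a vector of derivatives takes too many values. To produce these values we prescribe $\phi(k)/k$ at several related integers $k$ at once, adapting an idea of Schinzel, Wang and Erd\H{o}s (see \cite{ES61}).

Section~\ref{sec:gp} collects background on graph products. In Section~\ref{sec:series} we count the classes with indecomposable support, by combining the necklaces of \cite{CHM1} with Viennot's heaps of pieces \cite{V86}. We then prove Theorems~\ref{thm:A}, \ref{thm:C} and~\ref{thm:D}, and finish with examples.

\section{Preliminaries and independence of necklace series}\label{sec:neck}

\subsection{Notation and terminology}

The letter $p$ always denotes a prime, and
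\[
\psi(k)=\phi(k)/k=\prod_{p\mid k}(1-1/p).
\]
We write $\ord_r f$ for the order of a meromorphic function $f$ at $r$.

Let $L$ be a set whose elements have positive integer lengths, with finitely many of each length, and let $F_L$ be its growth series. A \emph{necklace} over $L$ is a nonempty tuple of elements of $L$ up to cyclic permutation. Its length is the sum of the lengths of the entries. The growth series of the necklaces over $L$ is
\begin{equation}\label{eq:neck}
\neck(F_L):=\Lo(1-F_L);
\end{equation}
see \cite{FS91} or \cite[Section~2.3]{CHM1}. From the definition of $\Lo$ and the identity $\sum_{k\mid n}\phi(k)=n$ we have
\begin{equation}\label{eq:rules}
\Lo(fg)=\Lo(f)+\Lo(g),\qquad \Lo(1-z^m)=\frac{z^m}{1-z^m}.
\end{equation}

Every $f\in\I$ has a root in the open unit disk. Otherwise the reciprocals of its roots would be a full set of conjugate algebraic integers of modulus at most $1$, and so would be roots of unity by Kronecker's theorem.

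\subsection{Prescribing values of the totient function}\label{subsec:totient}

We need a form of Kronecker's approximation theorem with control of both small and large prime divisors.

\begin{lemma}\label{lem:kron}
Let $\A$ be a subgroup of $\R$ with $\Z$-basis $\beta_1,\dots,\beta_e$, let $\alpha_1,\dots,\alpha_s\in\A\setminus\{0\}$, and let $0<\varepsilon<1/2$. Let $P$ be a sufficiently large integer, and fix a homomorphism $\nu_p:\A\to\Z/p\Z$ for each $p\le P$. Then for all sufficiently large $W$ the following holds. For any integers $q\ge1$ and $b_1,\dots,b_s$, there are a real number $w\in[W,(1+\varepsilon)W]$ and a homomorphism $\nu:\A\to\Z$ such that
\begin{enumerate}
\item[(i)] $\nu\equiv\nu_p \pmod p$ for all $p\le P$, and $|\nu(\beta_l)-w\beta_l|<\varepsilon$ for all $l$;
\item[(ii)] $\sum_{j=1}^s\sum_p 1/p<\varepsilon$, where the inner sum is over the primes $P<p\le W^3$ that divide $q\nu(\alpha_j)+b_j$ but not $q$.
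\end{enumerate}
\end{lemma}

\begin{proof}
Take $P>2s/\varepsilon$ so large that $\alpha_j\notin p\A$ for all $j$ and all $p>P$, and put $M=\prod_{p\le P}p$. Choose $w$ uniformly at random in $[W,(1+\varepsilon)W]$. Let $\mathcal E$ be the event that some $\nu$, necessarily unique, satisfies (i). By the Chinese remainder theorem, $\mathcal E$ says that $(w\beta_1,\dots,w\beta_e)$ lies in a specified cube of side $2\varepsilon$ in $(\R/M\Z)^e$.

The $\beta_l$ are linearly independent over $\Q$. By the Kronecker--Weyl theorem, this vector equidistributes in $(\R/M'\Z)^e$ as $W\to\infty$, for every positive integer $M'$. Taking $M'=M$ shows that the probability of $\mathcal E$ has a positive limit. From now on we condition on $\mathcal E$.

For fixed $p>P$, taking $M'=Mp$ shows that $\nu$ modulo $p$ is asymptotically uniform in $\mathrm{Hom}(\A,\Z/p\Z)$. Hence $\nu(\alpha_j)$ is asymptotically uniform modulo $p$. Moreover $\nu(\alpha_j)=w\alpha_j+O(1)$. So for large $W$ and every $p$, the probability that $\nu(\alpha_j)$ lies in a given class modulo $p$ is at most $C(1/p+1/W)$, with $C$ independent of $W$, $p$ and the class.

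If $p\nmid q$, the condition $p\mid q\nu(\alpha_j)+b_j$ specifies one such class. Use the first estimate for $P<p\le P'$ and the second for $p>P'$, where $P'$ is any fixed integer. The expected value of the sum in (ii) is then at most
\[
s\Big(\frac1P+o(1)+\frac{C}{P'}+\frac{3C\log W}{W}\Big),
\]
uniformly in $q$ and the $b_j$. This is less than $\varepsilon$ if $P'$ and then $W$ are large.
\end{proof}

Now fix a nonempty finite set $R$ of complex numbers $r$ with $0<|r|<1$. For $r\in R$ let
\[
\Omega_r=\{(\rho,\theta,y)\in\R\times\R\times\Z : e^{-2\pi(\rho+i\theta)}=r\},
\qquad \Omega=\bigcup_{r\in R}\Omega_r .
\]
On $\Omega_r$ the coordinate $\rho$ is a positive constant, and $\theta$ runs through a coset of $\Z$. Hence $1$ and all the numbers $\rho,\theta$ that occur generate a finitely generated subgroup $\A$ of $\R$. Two homomorphisms $\mu,\nu:\A\to\Z$ define a homomorphism
\begin{equation}\label{eq:k}
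k:\A\times\A\times\Z\to\Z,\qquad k(\rho,\theta,y)=\mu(1)\nu(\rho)+\mu(\theta)+y.
\end{equation}

\begin{proposition}\label{prop:totient}
Let $\Sigma\subset\Omega$ be a finite set of triples with last coordinate $1$, and let $c_\omega\in(0,1)$ for each $\omega\in\Sigma$. There is a sequence of triples $(\mu,\nu,w)$, with $\mu,\nu\in\mathrm{Hom}(\A,\Z)$ and $w\in\R$, along which $q:=\mu(1)\to\infty$ and the following hold.
\begin{enumerate}
\item[(1)] $w/q\to1$, and for all $\alpha\in\A$ we have $\mu(\alpha)-q\alpha\to0$ and $\nu(\alpha)-w\alpha\to0$. In particular $k(\rho,\theta,y)/q^2\to\rho$.
\item[(2)] $\psi(k(a\omega))\to\psi(a)c_\omega$ for all $\omega\in\Sigma$ and all integers $a\ge1$.
\item[(3)] $\psi(k(\omega))\to0$ for every $\omega\in\Omega$ that is not a positive integer multiple of an element of $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $0<\varepsilon<1/2$ and a finite set $\Omega'$ of triples as in (3). Put $c_\omega=0$ for $\omega\in\Omega'$.

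Let $\omega\in\Sigma\cup\Omega'$. No element of the finite set
\[
(\Sigma\setminus\{\omega\})\cup\{(0,1,0),(0,0,1)\}
\]
is a rational multiple of $\omega$. Indeed, first coordinates in $\Omega$ are positive, and if $\omega=(\rho,\theta,y)$ is proportional to $\omega'\in\Sigma$ then $\omega=y\omega'$ with $y\ge1$. So some homomorphism $\A\times\A\times\Z\to\Z$ vanishes at $\omega$ and nowhere on this set. Its reduction $\ell$ modulo $p$ has the same property for all large $p$, and we scale $\ell$ so that $\ell(0,0,1)=1$. Define
\begin{equation}\label{eq:local}
\mu_p(\alpha)=\ell(0,\alpha,0),\qquad \nu_p(\alpha)=\ell(\alpha,0,0)/\ell(0,1,0).
\end{equation}
If $\mu\equiv\mu_p$ and $\nu\equiv\nu_p$ modulo $p$, then $k\equiv\ell$. Thus $p$ divides $k(\omega)$, and divides no $k(\omega')$ with $\omega'\in\Sigma\setminus\{\omega\}$.

Since $\sum1/p$ diverges, we can choose pairwise disjoint finite sets $\mathcal P_\omega$ of such primes, all larger than $1/\varepsilon$, with
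\[
\Big|\prod_{p\in\mathcal P_\omega}(1-1/p)-c_\omega\Big|<\varepsilon
\qquad(\omega\in\Sigma\cup\Omega').
\]
Let $P$ exceed all these primes and be large enough for the two uses of Lemma~\ref{lem:kron} below. For $p\in\mathcal P_\omega$ define $\mu_p,\nu_p$ by \eqref{eq:local}. For the other primes $p\le P$ put $\mu_p=\nu_p=0$, which forces $k\equiv1 \pmod p$ on $\Sigma$. Under these congruences, for each $\omega\in\Sigma$ the primes $p\le P$ dividing $k(\omega)$ are exactly those in $\mathcal P_\omega$.

Apply Lemma~\ref{lem:kron} to the maps $\mu_p$, with $s=\alpha_1=q=1$ and $b_1=0$. We obtain a lift $\mu$ of the $\mu_p$ such that $q:=\mu(1)$ is as large as we wish and $\sum_{p>P,\ p\mid q}1/p<\varepsilon$. The real number supplied by the lemma is $q+O(\varepsilon)$, and so $\mu(\beta_l)-q\beta_l=O(\varepsilon)$, with constants depending only on the basis of $\A$.

Apply the lemma again, to the maps $\nu_p$, with this $q$, with $W=q$, and with $(\alpha_j,b_j)=(\rho,\mu(\theta)+1)$ for $(\rho,\theta,1)\in\Sigma$. We obtain $\nu$ and $w\in[q,(1+\varepsilon)q]$. If $q$ is large then $0<k(\omega)\le q^3$ on $\Sigma\cup\Omega'$. For $\omega\in\Sigma$, the reciprocals of the primes $p>P$ dividing $k(\omega)$ have sum less than $2\varepsilon$, so $|\psi(k(\omega))-c_\omega|<3\varepsilon$. Also $k(\omega)$ has no prime factor $p\le1/\varepsilon$, so $\psi(k(a\omega))=\psi(a)\psi(k(\omega))$ for $a\le1/\varepsilon$. For $\omega\in\Omega'$ we have $\psi(k(\omega))<\varepsilon$.

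The required sequence is obtained by letting $\varepsilon\to0$, with $q>1/\varepsilon$, while $\Omega'$ exhausts the countable set in (3).
\end{proof}

\subsection{Necklace series near the point \texorpdfstring{$z=1$}{z=1}}

We substitute $z=e^{-2\pi t}$, where $\re t>0$. For $m\ge3$ the function
\[
h_m(s)=\sum_{n\in\Z}(s-in)^{-m}
\]
is a nonzero constant multiple of the $m$th derivative of $\log(1-e^{-2\pi s})$. It has period $i$, and is $O(e^{-2\pi|\re s|})$ for $|\re s|\ge1$. Consequently, for fixed $0<\kappa<1/2$,
\begin{align}
h_m(s)&=\sum_{n:\ |s-in|\le\kappa}(s-in)^{-m}+O(e^{-2\pi|\re s|}),\label{eq:h1}\\
h_m(s)&=O\big((\re s)^{-m}e^{-\pi\re s}\big)\qquad\text{for }\re s>0.\label{eq:h2}
\end{align}
For a nonzero complex number $r=e^{-2\pi\lambda}$ put
\[
S_{r,m}(t)=\sum_{k\ge1}\psi(k)k^mh_m(kt-\lambda).
\]
This function is meromorphic for $\re t>0$. For large $\re t$ it is the $m$th derivative with respect to $t$ of $\Lo(1-z/r)$, up to a nonzero factor depending only on $m$.

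Keep the notation of Section~\ref{subsec:totient}. Fix $u\in\Co$ such that $\rho u+\theta+iy\ne0$ for all $\omega=(\rho,\theta,y)\in\Omega$, and put
\[
\xi_\omega=\frac{\rho}{\rho u+\theta+iy}.
\]
Proportional triples have the same value of $\xi$.

\begin{lemma}\label{lem:limit}
Take a sequence as in Proposition~\ref{prop:totient}, put
\[
t=\frac iq+\frac1{qw}+\frac u{q^3},
\]
and let $m\ge3$. If $|r|\ge1$, then $q^{-3m}S_{r,m}(t)\to0$. If $r\in R$, then
\[
q^{-3m}S_{r,m}(t)\longrightarrow
\sum_{\omega\in\Sigma}c_\omega\,\xi_\omega^m\sum_{a\ge1:\ a\omega\in\Omega_r}\psi(a).
\]
\end{lemma}

\begin{proof}
We have $\re t\sim q^{-2}$, and $2m+2<3m$. If $|r|\ge1$ then $\re(kt-\lambda)\ge k\re t$. So \eqref{eq:h2} gives $S_{r,m}(t)=O((\re t)^{-m-1})=O(q^{2m+2})$, as required.

Let $r\in R$, write $\lambda=\rho+i\theta_0$, and take $0<\kappa<\min\{1/2,\rho/2\}$. The error terms in \eqref{eq:h1} contribute $O(\sum_kk^me^{-2\pi k\re t})=O(q^{2m+2})$ to $S_{r,m}(t)$. To treat the main terms, we parametrize the pairs $(k,n)\in\Z^2$ bijectively by the triples $\omega=(\rho,\theta,y)\in\Omega_r$, through
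\[
k=k(\omega),\qquad \theta_0+n=\theta+\nu(\rho).
\]
Write $s(\omega)=kt-\lambda-in$. If $|s(\omega)|\le\kappa$, then $\rho/2\le k\re t\le3\rho/2$, and so $0<k=O(q^2)$. Therefore
\begin{equation}\label{eq:mainterms}
q^{-3m}S_{r,m}(t)=\sum_{\omega\in\Omega_r:\ |s(\omega)|\le\kappa}
\psi(k(\omega))\Big(\frac{k(\omega)/q^2}{q\,s(\omega)}\Big)^m+o(1).
\end{equation}

Put $\delta=\mu(\theta)-q\theta$ and $\delta'=\nu(\rho)-w\rho$. Both tend to $0$, and both are independent of $\omega\in\Omega_r$ because $\mu(1)=q$. Since $k/q=\nu(\rho)+\theta+(y+\delta)/q$, we find
\[
q\,s(\omega)=i(y+\delta)+\frac qw(\theta+\delta')+\frac{y+\delta}{w}+\frac{k(\omega)}{q^2}\,u .
\]
For fixed $\omega$ this tends to $\rho u+\theta+iy$. Thus $\omega$ eventually occurs in \eqref{eq:mainterms}, and the fraction there tends to $\xi_\omega$. The same formula shows that, far enough along the sequence, all terms in \eqref{eq:mainterms} satisfy $|q\,s(\omega)|\ge\frac12|\theta+iy|-O(1)$ uniformly. In particular $t$ is eventually not a pole, and outside a fixed finite subset of $\Omega_r$ the terms are $O(|\theta+iy|^{-m})$. This bound is summable over $\Omega_r$, as $m\ge3$. The lemma follows by dominated convergence and Proposition~\ref{prop:totient}(2),(3).
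\end{proof}

We can now prove Theorem~\ref{thm:B}. Since $z\in\DA$, we may restate it with the derivation $\partial=z\,d/dz$.

\medskip
\noindent{\bf Theorem~\ref{thm:B}.}
\textit{If $f_1,\dots,f_n\in\I$ are distinct, then the series $\partial^m\Lo(f_j)$, for $m\ge0$ and $1\le j\le n$, are algebraically independent over $\DA$.}

\begin{proof}
We first show that for each $d\ge1$, the $nd$ series with $3\le m\le d+2$ are algebraically independent over $\Co$. The $f_j$ have simple roots, and no two share a root. Put $F_{j,m}=\sum_{f_j(r)=0}S_{r,m}$. By meromorphic continuation, a relation would give a nonzero polynomial $Q$ that vanishes at $(F_{j,m}(t))_{j,m}$ identically for $\re t>0$. Give the variable indexed by $(j,m)$ the weight $3m$, and let $Q_0\ne0$ be the part of $Q$ of highest weight.

Let $R$ be the set of roots of $f_1\cdots f_n$ in the open unit disk. Choose a root $r_j\in R$ of $f_j$ of least modulus, and renumber so that $|r_1|\le\dots\le|r_n|$. Define
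\[
e_{jl}=\sum_{a\ge1:\ f_j(r_l^a)=0}\psi(a).
\]
If $j\ge l$ and $a\ge2$, then $|r_l^a|<|r_j|$. Hence $e_{ll}=1$, and $e_{jl}=0$ for $j>l$.

Let $\Sigma_l\subset\Omega_{r_l}$ consist of $d$ triples with last coordinate $1$, and let $\Sigma=\bigcup_l\Sigma_l$. For each $c\in(0,1)^\Sigma$, Lemma~\ref{lem:limit} gives a sequence along which
\[
q^{-3m}F_{j,m}(t)\longrightarrow
J_{j,m}(c):=\sum_{l=1}^n e_{jl}\sum_{\omega\in\Sigma_l}c_\omega\xi_\omega^m .
\]
Divide the relation by $q$ raised to the weight of $Q_0$, and pass to the limit. This gives $Q_0(J(c))=0$ for all $c\in(0,1)^\Sigma$, and hence for all $c\in\Co^\Sigma$. The linear map $J$ is block triangular. Its diagonal blocks $(\xi_\omega^m)_{3\le m\le d+2,\ \omega\in\Sigma_l}$ are invertible by the Vandermonde determinant, because the $\xi_\omega$ with $\omega\in\Sigma_l$ are distinct and nonzero. So $J$ is invertible and $Q_0=0$, a contradiction.

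Now suppose that there is a relation over $\DA$. Its coefficients and their derivatives generate, together with $z$, a differential field $K$ of finite transcendence degree over $\Co$. Order the series $\partial^m\Lo(f_j)$ first by $m$ and then by $j$. Some $\partial^{m_0}\Lo(f_{j_0})$ is algebraic over the field generated by $K$ and the earlier series. By differentiating its minimal polynomial repeatedly, we see that the same holds for every $\partial^m\Lo(f_{j_0})$ with $m\ge m_0$. So the series with $m\le d+2$ generate a field of transcendence degree at most $(n-1)d+O(1)$ over $\Co$. For large $d$ this contradicts the first part of the proof.
\end{proof}

\section{Graph products: Normal forms and standard growth}\label{sec:gp}

For $S\subseteq V$, let $\Lk(S)$ be the set of vertices adjacent to all vertices of $S$, with $\Lk(\emptyset)=V$. No vertex is adjacent to itself. A set is \emph{indecomposable} if it has exactly one factor; the empty set has none.

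\subsection{Reduced words and supports}

We use words whose letters are nontrivial elements of vertex groups. A letter in $G_v$ has \emph{type} $v$, and its \emph{weight} is its length over $X_v$. The weight of a word is the sum of the weights of its letters, and its \emph{support} is the set of their types. A \emph{shuffle} exchanges two consecutive letters of adjacent types. A word is \emph{reduced} if no sequence of shuffles makes two letters of the same type consecutive. It is \emph{cyclically reduced} if all its cyclic permutations are reduced.

\begin{lemma}[{\cite[Theorem~3.9]{G90}, \cite[Proposition~3.3]{CH14}}]\label{lem:green}
Each element of $G_V$ is represented by a reduced word, unique up to shuffles. The weight of this word is the length of the element over $X_V$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~3.12]{F16}; see also \cite[Section~3.1]{CHM1}}]\label{lem:ferov}
Two cyclically reduced words represent conjugate elements if and only if they are related by shuffles, cyclic permutations, and moves that replace a letter of type $v$ by a $G_v$-conjugate when all other letters have type in $\Lk(v)$.
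\end{lemma}

Among the words of least weight representing elements of a conjugacy class, one with fewest letters is cyclically reduced. So the length of a class is the least weight of its cyclically reduced representatives. By Lemma~\ref{lem:ferov} these all have the same support, which we call the support of the class. Let $\gamma_S$ be the growth series of the classes with support $S$. It is the same in every $G_T$ with $T\supseteq S$. The moves in Lemma~\ref{lem:ferov} act independently on the letters belonging to different factors of $S$, and therefore
\begin{equation}\label{eq:support}
\gamma_S=\prod_{C\in\Fac(S)}\gamma_C,\qquad
\cgs_V=\sum_{S\subseteq V}\ \prod_{C\in\Fac(S)}\gamma_C .
\end{equation}
This is the reduction to indecomposable supports obtained in \cite[Section~3]{CHM2}.

\subsection{Growth formulas and transversals}\label{subsec:growth}

Chiswell's formula \cite{C94} states that
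\begin{equation}\label{eq:chiswell}
\frac1{\sgs_T}=\sum_{K\text{ clique of }\Gamma_T}\ \prod_{v\in K}\Big(\frac1{\sgs_v}-1\Big).
\end{equation}
Multiplying by $\prod_{v\in T}\sgs_v$ and expanding in the series $\sgs_v-1$ gives
\begin{equation}\label{eq:D}
D_T=\frac1{\sgs_T}\prod_{v\in T}\sgs_v .
\end{equation}

For $v\in T$, let $U$ be the set of nontrivial elements of $G_{T\setminus\{v\}}$ none of whose reduced words begins with a letter of type in $\Lk(v)$. Define
\[
L(T,v)=(G_v\setminus\{1\})\times U,
\]
the length of a pair being the sum of the two lengths.

\begin{lemma}\label{lem:pearls}
The growth series of $L(T,v)$ is
\[
(\sgs_v-1)\Big(\frac{\sgs_{T\setminus\{v\}}}{\sgs_{T\cap\Lk(v)}}-1\Big)=1-\frac{D_T}{D_{T\setminus\{v\}}}.
\]
\end{lemma}

\begin{proof}
By shuffling letters to the front, we can write any element of $G_{T\setminus\{v\}}$ as $hu$, with $h\in G_{T\cap\Lk(v)}$ and $u\in U\cup\{1\}$. For any such $h$ and $u$, the concatenation of their reduced words is reduced. So the lengths add, and $hu\in U\cup\{1\}$ only if $h=1$, which makes the factorization unique. This gives the left side. Separating the cliques that contain $v$ in \eqref{eq:chiswell} gives
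\[
\frac1{\sgs_T}=\frac1{\sgs_{T\setminus\{v\}}}+\Big(\frac1{\sgs_v}-1\Big)\frac1{\sgs_{T\cap\Lk(v)}},
\]
and the right side follows from \eqref{eq:D}.
\end{proof}

\section{The closed formula and its consequences}\label{sec:series}

\subsection{Conjugacy classes with indecomposable support}

Necklaces over $L(T,v)$ occur among the conjugacy representatives in \cite[Section~4.1]{CHM1}. The next proposition identifies the classes that they represent.

\begin{proposition}\label{prop:bijection}
Let $v\in T\subseteq V$. There is a length-preserving bijection between the necklaces over $L(T,v)$ and the conjugacy classes whose support $C$ is indecomposable and satisfies $\{v\}\subsetneq C\subseteq T$.
\end{proposition}

\begin{proof}
Let $x=y_1\cdots y_n$ be a word with such a support $C$, and extend it periodically to $(y_j)_{j\in\Z}$. Let $H(x)$ be the set $\Z$, with $j$ labelled by $y_j$, and with the partial order generated by the relations
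\[
j\prec j'\quad\text{whenever $j<j'$ and the types of $y_j,y_{j'}$ are not adjacent.}
\]
The shift $\tau(j)=j+n$ is an automorphism of $H(x)$. Shuffles and cyclic permutations of $x$ preserve the pair $(H(x),\tau)$ up to isomorphism. A finite subset of $H(x)$ \emph{spells} an element of $G_V$, namely the product of its labels in any total order extending $\prec$.

The word $x$ is cyclically reduced if and only if
\begin{itemize}
\item[$(*)$] whenever $j<j'$ have the same type, there is $j''$ with $j\prec j''\prec j'$.
\end{itemize}
Indeed, for $j'<j+n$ this condition says that the cyclic permutations of $x$ are reduced. For $j'\ge j+n$ it holds automatically, since each vertex of $C$ is non-adjacent to some other vertex of $C$. Under $(*)$, every finite order-convex subset of $H(x)$ reads as a reduced word.

Suppose that $x$ is cyclically reduced. List the positions of type $v$ as $\cdots<j_0<j_1<\cdots$, with $j_0\le0<j_1$, and let $m$ be the number of them in one period. Put
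\[
I_l=\{j: j\not\succeq j_l\},\qquad B_l=I_{l+1}\setminus I_l .
\]
The sets $I_l$ are closed downwards and increase with $l$. The set $I_l$ contains every $j<j_l$. It contains no $j>j_l+n|C|$, because the complement of $\Gamma_C$ is connected. So the \emph{blocks} $B_l$ are finite convex sets that partition $\Z$, and $\tau B_l=B_{l+m}$.

The least element of $B_l$ is $j_l$, and it is the only one of type $v$. By $(*)$ the set $B_l\setminus\{j_l\}$ is nonempty. Its minimal elements cover $j_l$, so their types are not in $\Lk(v)$. Thus $B_l$ spells $c_lu_l$ for a pair $(c_l,u_l)\in L(T,v)$. We assign to $x$ the necklace $((c_1,u_1),\dots,(c_m,u_m))$. Its length is the weight of $x$, since $B_1\cup\dots\cup B_m$ is a fundamental domain for $\tau$. The third move of Lemma~\ref{lem:ferov} never applies to words with support $C$. So the necklace depends only on the conjugacy class, and has the same length as the class.

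Let $I=I_1\cap[1,\infty)$, and let $g$ be the element it spells. The two decompositions
\[
I_{m+1}\cap[1,\infty)=\{1,\dots,n\}\sqcup\tau I=I\sqcup B_1\sqcup\dots\sqcup B_m
\]
show that $xg=g\,c_1u_1\cdots c_mu_m$ in $G_V$. Hence the necklace determines the class.

Finally, take any pairs $(c_1,u_1),\dots,(c_m,u_m)\in L(T,v)$. Write each $u_l$ as a reduced word, and put $x=c_1u_1\cdots c_mu_m$. By the definition of $U$, every letter of $u_l$ is preceded within $c_lu_l$ by a letter of non-adjacent type. By induction, every letter of $u_l$ lies above $c_l$ in $H(x)$. So the support of $x$ is indecomposable, and the blocks are the subwords $c_lu_l$.

It remains to check $(*)$ for this $x$. Within a block it holds because $c_lu_l$ is reduced. If $j<j'$ have type $v$, take $j''=j+1$. If they have another type and lie in different blocks, take for $j''$ a position before $j'$ in its block whose type is not adjacent to that of $j'$. Thus $x$ is cyclically reduced, and it yields the given necklace.
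\end{proof}

\begin{corollary}\label{cor:eta}
For every $T\subseteq V$ we have $\eta_T=\sum_C\gamma_C$, summed over the indecomposable sets $C\subseteq T$. In particular $\eta_T=\sum_{A\in\Fac(T)}\eta_A$.
\end{corollary}

\begin{proof}
Both sides vanish for $T=\emptyset$. Let $v\in T$. We have $\gamma_{\{v\}}=\cgs_v-1$. By Proposition~\ref{prop:bijection}, Lemma~\ref{lem:pearls}, \eqref{eq:neck} and \eqref{eq:rules}, the other sets $C$ containing $v$ contribute $\Lo(D_T)-\Lo(D_{T\setminus\{v\}})$. The first claim follows by induction on $|T|$. The second holds because an indecomposable subset of $T$ lies in exactly one factor.
\end{proof}

\begin{remark}\label{rmk:recursion}
A support containing $v$ consists of its factor $C\ni v$ and a remainder $S\subseteq\Lk(v)$, subject to $C\subseteq\Lk(S)$. So by \eqref{eq:support} and Proposition~\ref{prop:bijection},
\[
\cgs_V=\cgs_{V\setminus\{v\}}+\sum_{S\subseteq\Lk(v)}\gamma_S\big(\cgs_v-1+\neck(F_{L(\Lk(S),v)})\big).
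\]
In view of Lemma~\ref{lem:pearls}, this is the recursion of \cite[Theorem~A]{CHM1}, where $\gamma_S$ is denoted $\cgs_S^{\mathcal M}$.
\end{remark}

\subsection{The closed formula}

\noindent{\bf Theorem~\ref{thm:A}.}
\textit{For every graph product, $\cgs_V=\sum_{T\subseteq V}\chi(\Gamma^T)\prod_{A\in\Fac(T)}\eta_A$.}

\begin{proof}
Let $C$ be indecomposable. By Corollary~\ref{cor:eta} and M\"obius inversion,
\[
\gamma_C=\sum_{T\subseteq C}(-1)^{|C\setminus T|}\sum_{A\in\Fac(T)}\eta_A .
\]
An indecomposable set $A$ is a factor of $T$ exactly when $A\subseteq T\subseteq A\cup\Lk(A)$. The signs of these sets $T\subseteq C$ cancel unless $C\cap\Lk(A)=\emptyset$. Hence
\[
\gamma_C=\sum_{\substack{A\subseteq C\text{ indecomposable}\\ C\cap\Lk(A)=\emptyset}}(-1)^{|C\setminus A|}\eta_A .
\]

Substitute this into \eqref{eq:support} and expand. A term is specified by a set with factors $C_1,\dots,C_s$ together with subsets $A_l\subseteq C_l$ as above. The $A_l$ are then the factors of $T=\bigcup_lA_l$. We collect the terms with a given $T$.

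Write $C_l=A_l\sqcup K_l$. The condition $C_l\cap\Lk(A_l)=\emptyset$ says that each vertex of $K_l$ is non-adjacent to some vertex of $A_l$, and this already forces $C_l$ to be indecomposable. The $C_l$ are the factors of their union exactly when all of $C_l$ is adjacent to all of $C_{l'}$ for $l\ne l'$. Together these conditions say that $K_l$ consists of vertices outside $T$ attached to $A_l$ and to no other factor, and that all of $K_l$ is adjacent to all of $K_{l'}$ for $l\ne l'$. So the terms correspond bijectively to the cliques $K=\bigcup_lK_l$ of $\Gamma^T$. Each contributes $(-1)^{|K|}\prod_l\eta_{A_l}$, which proves the formula.
\end{proof}

\begin{remark}\label{rmk:linear}
Regard the right side of \eqref{eq:main} as a polynomial in the $\eta_A$. Its constant term is $1$, and its linear part is $\sum_{A\in\Fac(V)}\eta_A$. Indeed, if $T$ is indecomposable then $\Gamma^T$ is complete. So $\chi(\Gamma^T)=0$ unless $\Gamma^T$ is empty, which happens exactly when $T$ is a factor of $V$.
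\end{remark}

\subsection{Differential transcendence}

\begin{lemma}\label{lem:zero}
A non-elementary graph product has exponential growth. If moreover $D_V$ is meromorphic in the open unit disk, then it has a zero or a pole there.
\end{lemma}

\begin{proof}
Some vertex $v$ is either non-adjacent to two other vertices, or has $|G_v|>2$ and is non-adjacent to one other vertex. Then $L(V,v)$ has at least two elements, so the number of necklaces over it grows exponentially. By Proposition~\ref{prop:bijection}, so does the number of conjugacy classes whose support is indecomposable with at least two vertices. By Corollary~\ref{cor:eta} these classes are counted by $\Lo(D_V)$, which therefore has radius of convergence less than $1$. If $D_V$ had no zero or pole in the disk, then the sum defining $\Lo(D_V)$ would converge locally uniformly there, a contradiction.
\end{proof}

Suppose that all $\sgs_v$ are rational. Then each $D_A$ is a rational series in $1+z\Z[[z]]$. By Fatou's lemma on rational series, it is a quotient of integer polynomials with constant term $1$. Each cyclotomic polynomial is, up to sign, a product of integer powers of polynomials $1-z^m$. So there is a finite factorization
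\begin{equation}\label{eq:factor}
D_A=\prod_{f\in\I}f^{\,n_{A,f}}\prod_{m\ge1}(1-z^m)^{b_{A,m}}
\end{equation}
with integer exponents. Take an indeterminate $Y_f$ for each $f\in\I$, and put $\ell_A=\sum_fn_{A,f}Y_f$.

\begin{proposition}\label{prop:unique}
Suppose that every $\sgs_v$ is rational and every $\cgs_v$ lies in $\DA$. There is a unique polynomial $\Pi_V\in\DA[Y_f:f\in\I]$ that takes the value $\cgs_V$ at $Y_f=\Lo(f)$. Its coefficients are power series, and at $z=0$ its linear part is $\ell_V$.
\end{proposition}

\begin{proof}
Uniqueness follows from Theorem~\ref{thm:B}. By \eqref{eq:rules}, \eqref{eq:factor} and Theorem~\ref{thm:A}, we may take
\begin{equation}\label{eq:Pi}
\Pi_V=\sum_{T\subseteq V}\chi(\Gamma^T)\prod_{A\in\Fac(T)}
\Big(\ell_A+\sum_{v\in A}(\cgs_v-1)+\sum_mb_{A,m}\frac{z^m}{1-z^m}\Big).
\end{equation}
At $z=0$ each bracket becomes $\ell_A$. By Remark~\ref{rmk:linear} the linear part is then $\sum_{A\in\Fac(V)}\ell_A$. This equals $\ell_V$, since $D_V=\prod_{A\in\Fac(V)}D_A$ by \eqref{eq:D}.
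\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) By Lemma~\ref{lem:zero} and \eqref{eq:factor} we have $\ell_V\ne0$, so $\Pi_V$ is not constant. If $\cgs_V$ were in $\DA$, then uniqueness would force $\Pi_V$ to be the constant $\cgs_V$.

(2) The derivative of each $\eta_A$ extends meromorphically to the unit disk. Its residue at $\zeta\ne0$ is the finite sum
\[
e_A(\zeta)=-\sum_{k\ge1}\psi(k)\ord_{\zeta^k}D_A .
\]
So all the $\eta_A$ continue analytically along paths avoiding a closed discrete subset $Z$ of the disk, and \eqref{eq:main} persists under this continuation.

Suppose that $\cgs_V$ satisfies a nonzero linear differential equation with polynomial coefficients. Let $Z'$ be its finite set of singular points, and let $\zeta\ne0$ be a point of the disk outside $Z'$. Starting near $0$ and avoiding $Z\cup Z'$, travel to a point near $\zeta$, go $n$ times around a small circle centred at $\zeta$, and return the same way. This leaves $\cgs_V$ unchanged, and adds $2\pi in\,e_A(\zeta)$ to $\eta_A$. Evaluating the resulting identity at $z=0$ gives
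\[
1=\sum_{T\subseteq V}\chi(\Gamma^T)\prod_{A\in\Fac(T)}2\pi in\,e_A(\zeta)\qquad\text{for all }n\in\Z .
\]
The coefficient of $n$ must vanish. By Remark~\ref{rmk:linear} and Corollary~\ref{cor:eta}, this says that $e_V(\zeta)=0$.

On the other hand, Lemma~\ref{lem:zero} provides a zero or pole $r$ of $D_V$ in the disk, which we take of least modulus. Let $p$ be a prime not dividing $\ord_rD_V$, and let $\zeta^p=r$. In the sum for $e_V(\zeta)$, the terms with $k>p$ vanish and those with $k<p$ have denominator prime to $p$. The term $k=p$ has denominator $p$. So $e_V(\zeta)\ne0$ for infinitely many $\zeta$, a contradiction.

Finally, virtually abelian groups have rational growth series \cite{B83} and rational conjugacy growth series \cite{E19} for every finite generating set. An elementary graph product of such groups is virtually abelian, so its series is rational. A non-elementary one is not virtually abelian, by Lemma~\ref{lem:zero}, and part (1) applies to it.
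\end{proof}

\subsection{Equality of conjugacy growth series}

Suppose that $\Gamma$ has no cycle of length $3$ or $4$. A set with more than one factor then consists of a vertex $v$ and an indecomposable subset of $\Lk(v)$. This description is unique, except that an edge arises twice. So \eqref{eq:support} and Corollary~\ref{cor:eta} give, for arbitrary vertex groups,
\begin{equation}\label{eq:girth}
\cgs_V=1+\eta_V+\sum_{v\in V}(\cgs_v-1)\eta_{\Lk(v)}-\sum_{\{v,v'\}\in E}(\cgs_v-1)(\cgs_{v'}-1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For RAAGs $\sgs_v=\cgs_v=(1+z)/(1-z)$, and for RACGs $\sgs_v=\cgs_v=1+z$.

(1) By Proposition~\ref{prop:unique}, $\cgs_V=\cgs_{V'}$ if and only if $\Pi_V=\Pi_{V'}$. These polynomials have coefficients in $\Q(z)$. They can be computed from \eqref{eq:Pi} by factoring finitely many integer polynomials.

(2) The coefficient of $z$ in $\cgs_V$ is $2|V|$, so the graphs have the same number $n$ of vertices. Proposition~\ref{prop:unique} gives $\ell_V=\ell_{V'}$. By \eqref{eq:D} and \eqref{eq:factor}, all zeros and poles of $\sgs_{V'}/\sgs_V$ in $\Co$ are therefore roots of unity. Put
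\[
Q_\Gamma(x)=\sum_{K\text{ clique of }\Gamma}(-1)^{|K|}x^{n-|K|}=x^n-nx^{n-1}+\cdots .
\]
With $x=(1+z)/(2z)$, Equation~\eqref{eq:chiswell} reads $1/\sgs_V=x^{-n}Q_\Gamma(x)$. Hence $Q_\Gamma/Q_{\Gamma'}=\sgs_{V'}/\sgs_V$.

A zero or pole $x_0$ of $Q_\Gamma/Q_{\Gamma'}$ is an algebraic integer. In particular $x_0\ne1/2$, so it corresponds to a finite value of $z$, and $x_0=(1+\zeta)/2$ for a root of unity $\zeta$. If $\zeta\ne1$, then all conjugates of $x_0$ have modulus less than $1$, so $x_0$ has norm $0$. Thus $x_0\in\{0,1\}$. Both polynomials are monic of degree $n$, so $Q_\Gamma/Q_{\Gamma'}=(1-1/x)^b$ for some $b\in\Z$. Their coefficients of $x^{n-1}$ agree, so $b=0$. Therefore $Q_\Gamma=Q_{\Gamma'}$, which gives both claims.

(3) For such graphs, $\eta_V$ depends only on $|V|$ and $|E|$, by \eqref{eq:chiswell} and \eqref{eq:D}. If $v$ has degree $d$, then $G_{\Lk(v)}$ is free of rank $d$ and
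\[
D_{\Lk(v)}=\frac{(1+z)^{d-1}}{(1-z)^d}\,\big(1-(2d-1)z\big).
\]
So by \eqref{eq:girth} the degree sequence determines $\cgs_V$.

Conversely, $\cgs_V$ determines $|V|$ and $|E|$ by (2), and then determines $\sum_v\eta_{\Lk(v)}$ by \eqref{eq:girth}. Let $n_d$ be the number of vertices of degree $d$. Up to a rational function, this sum is $\sum_{d\ge2}n_d\,\Lo(1-(2d-1)z)$. By Theorem~\ref{thm:B} it determines $n_d$ for all $d\ge2$. Finally $n_1$ and $n_0$ are recovered from $|E|$ and $|V|$.
\end{proof}

We finish with two examples.

\begin{example}
The two trees obtained by gluing three paths at a common endpoint, with lengths $1,1,3$ and $1,2,2$, have the same degree sequence. Their RAAGs thus have the same conjugacy growth series. The groups are not isomorphic, since a RAAG determines its graph \cite{D87}. In the other direction, the RAAGs on the path and the star with four vertices have the same growth series but different conjugacy growth series. So among RAAGs the conjugacy growth series is a strictly finer invariant than the growth series, but is not a complete invariant.
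\end{example}

\begin{example}
Let $G_V$ be the RACG on the path with consecutive vertices $a,b,c,d$, which is the example treated in \cite{CHM1}. The coefficient $\chi(\Gamma^T)$ is $1$ for $T=\emptyset$, $V$, $\{a,b,c\}$ and $\{b,c,d\}$. It is $-1$ for $T=\{b,c\}$, and $0$ otherwise. We have
\[
D_V=1-3z^2-2z^3=(1+z)^2(1-2z),\qquad D_{\{a,c\}}=D_{\{b,d\}}=1-z^2 .
\]
Since $\Lo(1+z)=-z/(1-z^2)$, Theorem~\ref{thm:A} gives
\begin{align*}
\cgs_V&=1+\Big(4z-\frac{2z}{1-z^2}+\Lo(1-2z)\Big)+2z\Big(2z+\frac{z^2}{1-z^2}\Big)-z^2\\
&=1+2z+3z^2+\neck(2z).
\end{align*}
Hence for $n\ge3$ the number of conjugacy classes of length $n$ is the number of binary necklaces of length $n$.
\end{example}

\end{document}
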